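\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\distor}{distor}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Arakelov intersection indices of arbitrary cycles on projective spaces and distances in buildings and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
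\maketitle
\centerline{\bf Abstract}
{\small

Every local Arakelov intersection number of two homologically trivial cycles on $\PP^{n-1}$ is expressed by oriented distances in the Bruhat-Tits building of $PGL(n)$ or in the symmetric space of $SL(n,\C)$. The cycles may have any degree and any position, as long as their supports are disjoint. The distances are indexed by the lines which meet the positive and the negative parts of both cycles. For linear cycles one geodesic is enough: Werner's formulas hold without any of their additional hypotheses. At a finite place this geodesic can be chosen in the $1$-skeleton exactly when an obvious divisibility condition is satisfied.

}
\vspace*{0.5cm}
\centerline{{\bf MSC} (2020): 14G40, 14C17, 20E42, 53C35}

\section{Introduction}
The subject of this paper is a geometric formula for the local intersection numbers of homologically trivial cycles on a projective space. It applies to all pairs of cycles with disjoint supports for which such a number is defined. At a finite place the formula lives in a Bruhat-Tits building, and at an infinite place in a Riemannian symmetric space.

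The model for such formulas is due to Manin \cite{ma}. He computed the intersection number of two divisors $a-b$ and $c-d$ on $\PP^1$ as the oriented distance between the feet of $a$ and $b$ on the geodesic from $c$ to $d$, taken in a tree or in hyperbolic $3$-space.

Werner \cite{we2} carried this over to linear cycles. Let $V$ be a vector space of dimension $n=p+q$, where $p\le q$. Let $A,B$ be subspaces of dimension $p$ and $C,D$ subspaces of dimension $q$, such that each of the first two is complementary to each of the last two. We call such a quadruple {\em admissible}. Theorems 3.1 and 5.1 of \cite{we2} provide a geodesic $\ga$ from $C$ to a subspace of $D$, with feet $A\ast\ga$ and $B\ast\ga$ on it, such that
\begin{equation}\label{werner}
\langle \PP(A)-\PP(B),\PP(C)-\PP(D)\rangle=\kappa\,\distor_\ga(A\ast\ga,B\ast\ga).
\end{equation}
Here $\kappa=p$ at a finite place and $\kappa=\sqrt{p/q}$ at an infinite place. These theorems need three further conditions:
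\begin{enumerate}
\item[(W1)] $C+D=V$.
\item[(W2)] $A+B\subset C'\oplus D'$ for some complements $C'$ and $D'$ of $C\cap D$ in $C$ and $D$.
\item[(W3)] $A$ and $B$ carry lattices (respectively hermitian metrics) whose projections to $C'$ are homothetic, and whose projections to $D'$ are homothetic.
\end{enumerate}
For $p\ge2$ the last condition is a serious restriction. Over $\C$ a general quadruple violates it.

The related results known to us also concern linear subspaces. In \cite{we1}, the intersection number of linear cycles meeting properly on a model is identified with a distance in the building. Goncharov \cite{go} and Bakker and Sert\"oz \cite{bs} show that the left hand side of (\ref{werner}) is given by a generalized cross ratio, a quotient of four determinants. At finite places this already appears in \cite[\S3]{we2}. Beyrer \cite{be} describes cross ratios on the boundaries of buildings and symmetric spaces by Gromov products, and relates their periods to translation vectors of isometries.

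Our main result removes both the three conditions and the linearity of the cycles. Let $Y_1,Y_2$ be effective cycles of dimension $p-1$ and degree $d$, and let $Z_1,Z_2$ be effective cycles of dimension $q-1$ and degree $e$, with each $Y_i$ disjoint from each $Z_j$. In general position there are $pd^2e^2$ lines meeting all four cycles. On each of them we find four points $y_1,y_2,z_1,z_2$, hence a geodesic $\ga$ and a distance of Manin's type. We prove
\[\langle Y_1-Y_2,Z_1-Z_2\rangle=\frac{\kappa_1}{de}\sum\distor_\ga(y_1\ast\ga,y_2\ast\ga),\]
where the sum runs over these lines, and $\kappa_1=1$ or $\kappa_1=1/\sqrt{n-1}$ according to the place (Theorems \ref{mainNA} and \ref{mainA}). General position is not required. Otherwise the sum runs over the connected components of the variety of such lines, counted with their intersection multiplicities. The summands do not depend on any choices. At a finite place they are measured in the building over a finite extension of the ground field.

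This explains the shape of Werner's theorems. Her factor $p$ counts the common transversals of four linear spaces, and (W3) forces the $p$ distances to be equal (Corollaries \ref{corNA} and \ref{corA}).

Our second result is that (\ref{werner}) itself holds for every admissible quadruple, for a suitable explicit geodesic and with the same feet and constants (Theorems \ref{linNA} and \ref{linA}). This geodesic is not unique. It is an axis of an isometry which carries $A$ to $B$. If (W1) fails, no subspace of $D$ can be its end point, and we use a subspace which meets $D$ in the largest possible dimension. At a finite place the geodesic can be chosen combinatorial, as it is in \cite{we2}, if and only if $p$ divides the intersection number.

The main result rests on a polynomial whose roots are the cross ratios on the transversals and whose extreme coefficients are products of resultants. For linear spaces it is a characteristic polynomial, and the link between its roots and the transversals is classical. Joins and Chow forms are standard tools in Arakelov theory, see \cite[\S4]{bgs}. Propositions \ref{resNA} and \ref{resA}, which compute intersection numbers by resultants, are in that tradition, and we include proofs because we need the local statements. A topological relative of our formula is the work of J.~Viro \cite{vi}, who counts lines meeting four curves in $\R\PP^3$ by means of linking numbers.

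\section{Geodesics in the building and in the symmetric space}
We treat two cases together. In the first, $K$ is a finite extension of $\Q_\ell$ with valuation ring $R$, the valuation $v$ has value group $\Z$, and $\varrho$ is the cardinality of the residue field. In the second, $K=\C$, $v(x)=-\log|x|^2$ and $\varrho=\exp(1/2)$. Thus $|x|=\varrho^{-v(x)}$ in both cases. We extend $v$ and $|\ |$ to finite extensions of $K$ without rescaling. Let $V$ be a $K$-vector space of dimension $n=p+q$ with $p,q\ge1$. We identify points of $\PP(V)$ with one-dimensional subspaces of $V$.

A norm is understood to be ultrametric in the first case and hermitian in the second. Any two norms have a common orthogonal basis, and every subspace has an orthogonal complement. We write $N\oplus N'$ for orthogonal sums. The set $X$ of homothety classes of norms on $V$ is the building of $PGL(V)$ (see \cite{gi}, \cite{bt}), respectively the symmetric space of $SL(n,\C)$. The group $GL(V)$ acts on it isometrically by $gN=N\circ g\inv$. The vertices of the building come from the {\em lattice norms}, i.e.\ those with values in $|K|$. Every non-trivial subspace of $V$ defines a boundary point of $X$, which we denote by the same letter.

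Let $V=C\oplus E$ with $\dim E=p$, and let $N_C$ and $N_E$ be norms on the summands. Then
\begin{equation}\label{geod}
\ga(t)=\{\varrho^tN_C\oplus N_E\},\qquad t\in\R,
\end{equation}
is a geodesic oriented from $C$ to $E$. All geodesics below have this form. The combinatorial ones, i.e.\ those consisting of edges, arise from pairs of lattice norms; see \cite[2.4 and 4.9]{we2}. The ray $[x,A]$ from a point $x$ to a subspace $A$ is the part $t\ge0$ of (\ref{geod}) for an $x$-orthogonal decomposition $V=A^\perp\oplus A$. With the normalizations of \cite{we2}, the oriented distance is
\begin{equation}\label{dist}
\distor_\ga(\ga(t),\ga(t'))=\begin{cases}t'-t&\text{in the building,}\\ \sqrt{pq}\,(t'-t)&\text{in the symmetric space.}\end{cases}
\end{equation}
On a combinatorial geodesic the first line counts edges. For the second see \cite[4.1]{we2}.

Let $A$ be a complement of $C$. We use Werner's notion of the {\em foot} $A\ast\ga$. In the building it is the first point $x$ of $\ga$ with $[x,A]\cap\ga=\{x\}$. In the symmetric space it is the point $x$ of $\ga$ where $[x,A]$ is perpendicular to $\ga$.

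\begin{lem}\label{foot}
Let $A=\{w+\phi w:w\in E\}$ be the graph of an injective linear map $\phi:E\to C$. Then $A\ast\ga$ exists and is unique. It is the point $\ga(t_A)$, where $t_A$ is the solution of
\[\varrho^{t}\|\phi\|=1,\qquad\mbox{respectively}\qquad\sum_{i=1}^p\frac1{1+\exp(t)s_i^2}=\frac{p^2}{n}.\]
Here $\|\phi\|$ is the operator norm and $s_1,\dots,s_p$ are the singular values of $\phi$ for $N_E$ and $N_C$. In the building it suffices to assume $\phi\ne0$.
\end{lem}
{\bf Proof: }Consider the building first, and put $N_t=\varrho^tN_C\oplus N_E$. For $t\le t_A$, $w\in E$ and $c\in C$ we have
\[N_t(w+\phi w+c)=\max(N_E(w),\varrho^tN_C(c)).\]
So $C$ is orthogonal to $A$, and the ray $[\ga(t),A]$ consists of the classes of the norms
\[N'_s(w+\phi w+c)=\max(N_E(w),\varrho^sN_C(c)),\qquad s\ge t.\]
For $s\le t_A$ we have $N'_s=N_s$. Hence the ray runs along $\ga$ for a while if $t<t_A$. Now let $s>t_A$, and choose $w\ne0$ with $N_C(\phi w)=\|\phi\|N_E(w)$. Then $N'_s(w)>N'_s(w+\phi w)$, so $E$ and $C$ are not orthogonal for $N'_s$, and $\{N'_s\}$ is not on $\ga$. This proves the first formula.

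In the symmetric space let $P_A$ and $P_E$ be the orthogonal projectors for $\ga(t)$. The rays to $A$ and $E$ have tangent vectors proportional to $P_A-p/n$ and $P_E-p/n$ (see \cite[4.6]{we2}). They are perpendicular iff $\Tr(P_AP_E)=p^2/n$. Choose an orthonormal basis $w_i$ of $E$ such that the $\phi w_i$ are orthogonal of length $s_i$. The vectors $w_i+\phi w_i$ form an orthogonal basis of $A$, so $\Tr(P_AP_E)=\sum_i(1+\exp(t)s_i^2)\inv$. This function of $t$ decreases strictly from $p$ to $0$.\hfill$\Box$

\medskip
For an admissible quadruple choose bases of the four spaces, and let $[A,C]$ be the determinant of the union of the bases of $A$ and $C$. The cross ratio
\[\cro(A,B;C,D)=\frac{[A,C]\,[B,D]}{[A,D]\,[B,C]}\in K^\times\]
does not depend on the bases. It is defined in particular for points $y_1,y_2,z_1,z_2$ with $y_i\ne z_j$ on a line $L$. In this case it equals $1$ iff $y_1=y_2$ or $z_1=z_2$.

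Suppose that $z_1\ne z_2$. We call a geodesic {\em adapted} to $(L;z_1,z_2)$ if it runs from a hyperplane $H$ with $\PP(H)\cap L=\{z_1\}$ to the point $z_2$. The next lemma is essentially \cite[3.2 and 5.2]{we2}.

\begin{lem}\label{manin}
If $\ga$ is adapted to $(L;z_1,z_2)$, then $t_{y_2}-t_{y_1}=v(\cro(y_1,y_2;z_1,z_2))$.
\end{lem}
{\bf Proof: }Both $y_i$ are graphs of non-zero maps $\phi_i:z_2\to z_1\subset H$. We have $\phi_2=\mu\phi_1$, where $\mu$ is the cross ratio. Now apply Lemma \ref{foot} with $p=1$.\hfill$\Box$

\medskip
Let $(A,B,C,D)$ be admissible with $C+D=V$, and let $E$ be a complement of $U=C\cap D$ in $D$. Then $A$ and $B$ are graphs of maps $\phi_A,\phi_B:E\to C$, and the induced maps $\ov\phi_A,\ov\phi_B:E\to C/U$ are isomorphisms. We put
\begin{equation}\label{T}
T=\ov\phi_A^{\,-1}\ov\phi_B\in GL(E),\qquad\mbox{so that}\qquad\det T=\cro(A,B;C,D).
\end{equation}

The following proposition produces the geodesic in (\ref{werner}). Its proof uses the cyclic shift by which one usually writes a diagonal matrix of determinant one as a commutator.

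\begin{prop}\label{axis}
Let $(A,B,C,D)$ be admissible with $p\le q$, let $E_0$ be a complement of $C\cap D$ in $D$, and put $\tau=v(\cro(A,B;C,D))/p$. There exist a complement $E\supset E_0$ of $C$ with $E\cap A=E\cap B=0$, a geodesic $\ga$ from $C$ to $E$, and an element $g\in GL(V)$ such that
\[gA=B\qquad\mbox{and}\qquad g\ga(t)=\ga(t+\tau)\quad\mbox{for all }t.\]
In particular $t_B-t_A=\tau$. If $K$ is non-Archimedean and $\tau\in\Z$, we can choose $\ga$ combinatorial.
\end{prop}
{\bf Proof: }We first reduce to the case $C+D=V$. The complements of $A$ containing $E_0$ form an affine space, which is open in the Grassmannian of $q$-dimensional subspaces containing $E_0$. Since $E_0\cap C=0$ and $p\le q$, a general member of this Grassmannian spans $V$ together with $C$. So there is an affine line $s\mapsto D_s$ in our affine space with $D_0=D$ and with $C+D_s=V$ for all but finitely many $s$.

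The rational function $\psi(s)=\cro(A,B;C,D_s)$ is regular and non-zero at $0$. There are arbitrarily small $s\ne0$ with $|\psi(s)|=|\psi(0)|$. This follows from continuity if $K$ is non-Archimedean. If $K=\C$, it holds because $\psi$ is constant or open. We replace $D$ by such a $D_s$, and choose a complement $E\supset E_0$ of $U=C\cap D$ in $D$.

Let $T$ be as in (\ref{T}). Take a norm $N$ on $E$, which is a lattice norm in the non-Archimedean case. Choose a basis $w_i$, $i\in\Z/p\Z$, which is orthonormal for $N$ and orthogonal for $N\circ T$. Choose $c_i\in K$ with $|c_i|\,N(Tw_{i+1})=1$, and define
\[g_Ew_i=c_iw_{i+1}.\]
Then $Tg_E$ maps the $w_i$ to an orthonormal basis, so it is an isometry of $N$. Hence $\prod|c_i|=|\det T|\inv=\varrho^{p\tau}$. Because of this identity, the equations
\[N_E(w_0)=1,\qquad|c_i|\,N_E(w_{i+1})=\varrho^\tau N_E(w_i)\quad(i\in\Z/p\Z)\]
are consistent. They define a norm $N_E$ with orthogonal basis $w_i$, and $N_E\circ g_E=\varrho^\tau N_E$. In the non-Archimedean case $N_E$ is a lattice norm if $\tau\in\Z$.

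We have $C=\phi_A(E)\oplus U$. Choose $\zeta\in K$ with $|\zeta|=1$ which is not an eigenvalue of $Tg_E$. Define $g_C\in GL(C)$ by
\[g_C\phi_A=\phi_Bg_E,\qquad g_C|_U=\zeta.\]
On $C/U$ it induces $\ov\phi_A(Tg_E)\ov\phi_A^{\,-1}$. By the choice of $\zeta$, the subspace $U$ has a $g_C$-stable complement, and there $g_C$ is conjugate to $Tg_E$. So $g_C$ is an isometry of some norm $N_C$, which we can take to be a lattice norm in the non-Archimedean case.

Put $g=g_C\oplus g_E$, and let $\ga$ be given by (\ref{geod}). Then $g(w+\phi_Aw)=g_Ew+\phi_Bg_Ew$, so $gA=B$. Moreover
\[g\ga(t)=\{\varrho^tN_C\oplus\varrho^{-\tau}N_E\}=\ga(t+\tau).\]
The feet exist by Lemma \ref{foot}, and the isometry $g$ maps $A\ast\ga$ to $B\ast\ga$.\hfill$\Box$

\section{Chow forms and common transversals}
In this section $V$ is a vector space over any field $k$ of characteristic $0$. We use the refined Gysin maps of \cite[Ch.~6]{fu}. By \cite[20.1]{fu} they are also available over a discrete valuation ring. We need that they commute with proper push-forward and with each other, and that they are functorial and compatible with flat pull-back \cite[6.2, 6.4--6.6]{fu}.

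Let $Y$ be an effective cycle of dimension $p-1$ and degree $d$ on $\PP(V)$, with affine cone $\hat Y$. Its Chow form $F_Y$ is a polynomial on $\Hom(V,k^p)$, defined up to a constant (see \cite[Ch.~3 and 4]{gkz}). For integral $Y$, its divisor is the push-forward of the incidence variety $\{(y,f):y\in Y,\ f(y)=0\}$. In general $F_Y$ is defined multiplicatively. It commutes with field extensions, it is irreducible if $Y$ is geometrically integral, and
\begin{equation}\label{semi}
F_Y(\alpha f)=(\det\alpha)^dF_Y(f)\qquad\mbox{for }\alpha\in GL(p).
\end{equation}
Let $Y'$ be an effective cycle of dimension $p'-1$ and degree $d'$ on $\PP(V')$. The join $Y\#Y'$ is the cycle on $\PP(V\oplus V')$ with cone $\hat Y\times\hat Y'$. It has dimension $p+p'-1$ and degree $dd'$.

\begin{lem}\label{tri}
Given $F_Y$ and $F_{Y'}$, we can normalize $F_{Y\#Y'}$ so that
\[F_{Y\#Y'}\begin{pmatrix}f&h\\0&f'\end{pmatrix}=F_{Y\#Y'}\begin{pmatrix}f&0\\h'&f'\end{pmatrix}=F_Y(f)^{d'}F_{Y'}(f')^{d}\]
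for all $f\in\Hom(V,k^p)$, $f'\in\Hom(V',k^{p'})$ and all $h,h'$. Composing the argument of $F_{Y\#Y'}$ with the automorphism $\diag(t,1)$ of $V\oplus V'$ multiplies its value by $t^{pdd'}$.
\end{lem}
{\bf Proof: }We may assume that $k$ is algebraically closed and that $Y,Y'$ are integral. Suppose that the upper triangular map kills a non-zero $(y,y')\in\hat Y\times\hat Y'$. Then $F_{Y'}(f')=0$ if $y'\ne0$, and $F_Y(f)=0$ otherwise. Conversely, if $F_Y(f)=0$, the map kills some $(y,0)\neq0$. If $F_Y(f)\ne0$ and $F_{Y'}(f')=0$, choose $y'\ne0$ in $\hat Y'\cap\ker f'$. Since $f:\hat Y\to k^p$ is finite and surjective, we can solve $fy=-hy'$.

So the first polynomial is a constant multiple of $F_Y(f)^aF_{Y'}(f')^b$, and (\ref{semi}) gives $a=d'$ and $b=d$. The same holds for the second polynomial, with the same constant, as we see by putting $h=h'=0$. Finally, $\diag(t,1)$ preserves the join, so it multiplies the Chow form by a constant. This constant can be read off from block diagonal maps.\hfill$\Box$

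\medskip
We always use this normalization, also for joins of several cycles. Reordering and regrouping the factors then changes the Chow form at most by a sign.

Fix a basis of $V$. For effective cycles $Y$ and $Z$ of dimensions $p-1$ and $q-1$ we define the resultant
\[\Res(Y,Z)=F_{Y\#Z}\big((y,z)\mapsto z-y\big).\]
It is non-zero iff the supports are disjoint. Let $Y=\sum a_iY_i$ and $Z=\sum b_jZ_j$ be cycles of degree zero, where the $Y_i$ and $Z_j$ are effective and each $Y_i$ is disjoint from each $Z_j$. We put
\[\cro(Y,Z)=\prod_{i,j}\Res(Y_i,Z_j)^{a_ib_j}\in k^\times.\]
Since the degrees vanish, this depends neither on the basis nor on the scaling of the Chow forms. The Chow form of $\PP(A)$ is $f\mapsto\det(f|_A)$, and therefore
\begin{equation}\label{lin}
\cro(\PP(A)-\PP(B),\PP(C)-\PP(D))=\cro(A,B;C,D).
\end{equation}

\begin{lem}\label{dvr}
Let $O$ be a discrete valuation ring with fraction field $k$, and let $M$ be a free $O$-module of finite rank. Let $J$ be an effective cycle of dimension $m-1$ on $\PP(M_k)$ with closure $\ov J$ in $\PP(M)$. Scale $F_J$ so that it is primitive, i.e.\ integral with non-zero reduction.

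i) The reduction of $F_J$ vanishes only on maps whose kernel meets the special fibre of $\ov J$.

ii) Let $f\in\Hom(M,O^m)$ with $F_J(f)\ne0$. Regard $f$ as a section of ${\cal O}(1)^m$, and let $\ov J\cdot f$ be the refined intersection of $\ov J$ with its zero locus. Then the degree of the zero-cycle class $\ov J\cdot f$ over the residue field is the valuation of $F_J(f)$.
\end{lem}
{\bf Proof: }We may assume that $J$ is integral. Let $H$ be the affine space $\Hom(M,O^m)$ over $O$, and let $I\subset\ov J\times_OH$ be the zero scheme of the universal section. It is a vector bundle over $\ov J$, of codimension $m$ in $\ov J\times_O H$. Hence it is integral and dominates ${\rm Spec}\,O$. So the divisor $\pr_\ast[I]$ on $H$ has no vertical component. Its generic fibre is the divisor of $F_J$, and thus $\pr_\ast[I]=\Div F_J$. This implies i).

The map $f$ is a regular embedding ${\rm Spec}\,O\to H$. The cycle $[I]$ is the refined intersection of $\ov J\times_OH$ with the zero locus of the universal section. Since Gysin maps commute with each other, we get $f^![I]=\ov J\cdot f$. Pushing forward gives $\pr_\ast(\ov J\cdot f)=f^!\Div F_J$, which proves ii).\hfill$\Box$

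\medskip
For the rest of this section let $k$ be algebraically closed. We consider the following situation.
\begin{itemize}
\item[$(\ast)$] $Y_1,Y_2$ are effective cycles on $\PP(V)$ of dimension $p-1$ and degree $d\ge1$, and $Z_1,Z_2$ are effective cycles of dimension $q-1$ and degree $e\ge1$. The supports of $Y_i$ and $Z_j$ are disjoint for all $i,j$.
\end{itemize}
Any two non-zero cycles of degree zero and of these dimensions with disjoint supports can be written as $Y_1-Y_2$ and $Z_1-Z_2$ in this way.

Let $\cal T$ be the variety of tuples $(L;y_1,y_2,z_1,z_2)$ consisting of a line in $\PP(V)$ and four points on it. It is smooth and projective of dimension $2n$. Let $\epsilon:{\cal T}\to\PP(V)^4$ be the projection. We call a tuple a {\em transversal} if $y_i\in Y_i$ and $z_j\in Z_j$ for all $i,j$. The transversals form a closed subset $\Theta\subset\cal T$. The product of our four cycles has codimension $2n$, so we obtain a class
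\[\epsilon^![Y_1\times Y_2\times Z_1\times Z_2]\in CH_0(\Theta).\]
For a connected component $\Gamma$ of $\Theta$, let $m_\Gamma$ be the degree of the part of this class on $\Gamma$.

We have $m_\Gamma\ge0$, since the tangent bundle of $\PP(V)^4$ is globally generated \cite[12.2]{fu}. For general translates of reduced cycles, $\Theta$ is finite and all $m_\Gamma$ are $1$, by Kleiman's theorem \cite{kl}. On the Grassmannian of lines, $\sigma_{p-1}\sigma_{q-1}$ is the sum of the self-dual Schubert classes $\sigma_{n-2-i,i}$ with $0\le i<\min(p,q)$. Hence
\begin{equation}\label{count}
\sum_\Gamma m_\Gamma=d^2e^2\deg(\sigma_{p-1}^2\sigma_{q-1}^2)=\min(p,q)\,d^2e^2.
\end{equation}
On $\Theta$ we have $y_i\ne z_j$, so $\cro(y_1,y_2;z_1,z_2)$ is an invertible regular function on this projective set. It therefore has a constant value $\la_\Gamma\in k^\times$ on each $\Gamma$.

\begin{prop}\label{prod}
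In the situation $(\ast)$ we have
\[\prod_\Gamma\la_\Gamma^{m_\Gamma}=\pm\cro(Y_1-Y_2,Z_1-Z_2)^{de}.\]
\end{prop}
{\bf Proof: }Let $J=Y_1\#Y_2\#Z_1\#Z_2$. This is a cycle of dimension $2n-1$ and degree $d^2e^2$ on $\PP(V^4)$. Define $f_{\la,\mu}:V^4\to V^2=k^{2n}$ by
\[f_{\la,\mu}(u_1,u_2,x_1,x_2)=(x_1-u_1-u_2,\ x_2-\la u_1-\mu u_2),\]
and put $P(\la,\mu)=F_J(f_{\la,\mu})$. We have $f_{t\la,t\mu}=\diag(1,t)\circ f_{\la,\mu}\circ\diag(1,1,1,t\inv)$. By (\ref{semi}) and Lemma \ref{tri}, the polynomial $P$ is therefore homogeneous of degree $(n-q)d^2e^2=pd^2e^2$.

The map $f_{0,1}$ is block triangular for the grouping $(Y_1\#Z_1)\#(Y_2\#Z_2)$, and $f_{1,0}$ is block triangular for the grouping $(Y_2\#Z_1)\#(Y_1\#Z_2)$. Lemma \ref{tri} gives
\begin{align*}
P(0,1)&=\pm\big(\Res(Y_1,Z_1)\Res(Y_2,Z_2)\big)^{de},\\
P(1,0)&=\pm\big(\Res(Y_2,Z_1)\Res(Y_1,Z_2)\big)^{de}.
\end{align*}
Both values are non-zero. They are the constant and the leading coefficient of $P(\la,1)$. So the product of the roots of $P(\la,1)$ is $\pm\cro(Y_1-Y_2,Z_1-Z_2)^{de}$. The value $1$ contributes nothing to either product, so it remains to show that
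\begin{equation}\label{ord}
{\rm ord}_{\la_0}P(\la,1)=\sum_{\la_\Gamma=\la_0}m_\Gamma\qquad\mbox{for }\la_0\ne0,1.
\end{equation}

Let $S=\mathbb A^1\setminus\{0,1\}$. The zero scheme of $f_{\la,1}$ in $\PP(V^4)\times S$ is $\PP(V^2)\times S$, embedded by means of
\[\iota:\PP(V^2)\times S\to\PP(V^4),\qquad(u_1,u_2,\la)\mapsto(u_1,u_2,u_1+u_2,\la u_1+u_2).\]
We apply Lemma \ref{dvr} over the local ring of $S$ at $\la_0$ to the constant family $J$. It shows that the left hand side of (\ref{ord}) is the degree of the part of $\iota^![J]$ lying over $\la_0$.

Let ${\cal U}\subset\PP(V^2)\times S$ be the open set where $u_1,u_2$ are linearly independent. It contains $\iota\inv(J)$. Indeed, take a point of $\iota\inv(J)$. If $u_1=0$, then $u_2\in\hat Y_2\cap\hat Z_1=0$, which is absurd. If $u_1\ne0$ and $u_2=cu_1$, then $(1+c)u_1\in\hat Y_1\cap\hat Z_1$ and $(\la+c)u_1\in\hat Y_1\cap\hat Z_2$. This forces $\la=-c=1$, which is excluded.

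Sending $(u_1,u_2,\la)$ to the four points $u_1,u_2,u_1+u_2,\la u_1+u_2$ identifies $\cal U$ with the open subset of $\cal T$ where the four points are distinct. Under this identification $\la$ is the cross ratio. The open subset of $\PP(V^4)$ where no component vanishes is a $\mathbb G_m^3$-bundle over $\PP(V)^4$. Let $\pi$ be its projection. On this open subset $J=\pi^\ast[Y_1\times Y_2\times Z_1\times Z_2]$, and on $\cal U$ we have $\epsilon=\pi\circ\iota$. By functoriality, $\iota^![J]$ is the part of $\epsilon^![Y_1\times Y_2\times Z_1\times Z_2]$ on the components with $\la_\Gamma\ne1$. This proves (\ref{ord}).\hfill$\Box$

\begin{cor}\label{eigen}
For an admissible quadruple with $C+D=V$, the $\la_\Gamma$, counted with multiplicities $m_\Gamma$, are the eigenvalues of the operator $T$ in (\ref{T}).
\end{cor}
{\bf Proof: }Up to a constant, $P(\la,1)$ is the determinant of the map
\[A\oplus B\to V/C\oplus V/D,\qquad(u_1,u_2)\mapsto(u_1+u_2,\la u_1+u_2).\]
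This is a constant multiple of $\det(\ov\phi_B-\la\ov\phi_A)$. Now use (\ref{ord}) for the eigenvalues different from $1$, and (\ref{count}) for the eigenvalue $1$.\hfill$\Box$

\section{Non-Archimedean intersections}
Let $K$ be non-Archimedean and let $M$ be a lattice in $V$. Let $Y$ and $Z$ be cycles on $\PP(V)$ of dimensions $p-1$ and $q-1$ with disjoint supports. Their closures in $\PP(M)$ have the intersection class $\ov Y\cdot\ov Z=\Delta^![\ov Y\times_R\ov Z]$, which is supported in the special fibre (see \cite[20.2]{fu}, \cite[\S2]{we1}). As in \cite{we2}, we put $\langle Y,Z\rangle=\deg(\ov Y\cdot\ov Z)$. For cycles of degree zero this is independent of $M$, as Proposition \ref{resNA} will show.

Transversals are taken over an algebraic closure of $K$. Each one is defined over a finite extension $K'$, and we measure distances in the building of $PGL(V_{K'})$. Recall that $v$ is not rescaled, so this is compatible with distances over $K$.

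\begin{thm}\label{mainNA}
Let $Y_1,Y_2,Z_1,Z_2$ be cycles over $K$ satisfying $(\ast)$. In each connected component $\Gamma$ of $\Theta$ choose a transversal $(L;y_1,y_2,z_1,z_2)$. If $z_1=z_2$, put $\delta_\Gamma=0$. Otherwise choose a geodesic $\ga$ adapted to $(L;z_1,z_2)$, and put
\[\delta_\Gamma=\distor_\ga(y_1\ast\ga,y_2\ast\ga).\]
Then $\delta_\Gamma$ is independent of these choices, and
\[\langle Y_1-Y_2,Z_1-Z_2\rangle=\frac1{de}\sum_\Gamma m_\Gamma\,\delta_\Gamma.\]
\end{thm}

By (\ref{count}), the intersection number is $\min(p,q)\,de$ times the mean of the distances. For linear cycles it can also be measured on a single geodesic over $K$.

\begin{thm}\label{linNA}
Let $(A,B,C,D)$ be any admissible quadruple with $p\le q$, and let $E_0$ be any complement of $C\cap D$ in $D$. There is a geodesic $\ga$ from $C$ to a complement $E\supset E_0$ of $C$ such that
\[\langle\PP(A)-\PP(B),\PP(C)-\PP(D)\rangle=p\,\distor_\ga(A\ast\ga,B\ast\ga).\]
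If $C+D=V$, then $E=E_0$. A combinatorial geodesic with these properties exists if and only if $p$ divides the intersection number.
\end{thm}

By (\ref{T}), every integer occurs as an intersection number. So for $p\ge2$ the points of the building which are not vertices cannot be avoided.

We postpone the proofs and first describe the range of Werner's theorem. In \cite[\S3]{we2} she asks for a geometric form of her conditions. The transversals provide one.

\begin{cor}\label{corNA}
An admissible quadruple satisfies (W1)--(W3) iff $C+D=V$, $(A+B)\cap C\cap D=0$, and all $\delta_\Gamma$ with $m_\Gamma>0$ are equal to one and the same integer.
\end{cor}
{\bf Proof of Corollary \ref{corNA}: }Assume (W1). Clearly (W2) implies $(A+B)\cap C\cap D=0$. Conversely, if this holds, choose a complement $N\supset A+B$ of $C\cap D$ in $V$. Then $C'=N\cap C$ and $D'=N\cap D$ satisfy (W2).

Now define $T$ using $E=D'$. Condition (W3) says that $T$ maps some lattice to a homothetic one. Equivalently, all eigenvalues of $T$ have the same valuation, and this valuation is an integer. By Corollary \ref{eigen} and Lemma \ref{manin}, these valuations are the $\delta_\Gamma$.\hfill$\Box$

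\begin{prop}\label{resNA}
If $Y$ and $Z$ have degree zero and disjoint supports, then $\langle Y,Z\rangle=v(\cro(Y,Z))$.
\end{prop}
{\bf Proof: }We use a basis of $M$ and primitive Chow forms. By bilinearity it is enough to prove $\deg(\ov Y\cdot\ov Z)=v(\Res(Y,Z))$ for disjoint integral subvarieties $Y$ and $Z$.

We first check that the normalized form $F_{Y\#Z}$ is primitive. Write a primitive Chow form of the join as $cF_{Y\#Z}$. Its restriction to block diagonal maps is $cF_Y(f)^{\deg Z}F_Z(f')^{\deg Y}$, so $c\in R$ by Gauss' lemma. The special fibre of $\ov{Y\#Z}$ is contained in the join of the special fibres of $\ov Y$ and $\ov Z$. Over the algebraic closure of the residue field, the kernel of a general block diagonal map misses this join. By Lemma \ref{dvr} i), the restriction has non-zero reduction. Hence $c$ is a unit.

By Lemma \ref{dvr} ii), $v(\Res(Y,Z))$ is the degree of the refined intersection of $\ov{Y\#Z}$ with the linear subscheme $\Lambda=\{y=z\}$ of $\PP(M\oplus M)$. Now we reduce to the diagonal as in \cite[Example 8.4.5]{fu}. The complement of $\PP(M\oplus0)\cup\PP(0\oplus M)$ contains $\Lambda$ and is a $\mathbb G_m$-bundle over $\PP(M)\times_R\PP(M)$. Its projection maps $\Lambda$ isomorphically onto the diagonal. Since $\ov Y\times_R\ov Z$ is flat over $R$, its cycle pulls back to the restriction of $\ov{Y\#Z}$. By functoriality, the intersection with $\Lambda$ is therefore $\Delta^![\ov Y\times_R\ov Z]$.\hfill$\Box$

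\medskip\noindent
{\bf Proof of Theorem \ref{mainNA}: }If $z_1=z_2$, then $\la_\Gamma=1$. Otherwise we apply Lemma \ref{manin} over $K'$. In both cases $\delta_\Gamma=v(\la_\Gamma)$, which depends only on $\Gamma$. Propositions \ref{prod} and \ref{resNA} give
\[\sum_\Gamma m_\Gamma\delta_\Gamma=de\;v(\cro(Y_1-Y_2,Z_1-Z_2))=de\,\langle Y_1-Y_2,Z_1-Z_2\rangle.\]
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{linNA}: }By Proposition \ref{resNA} and (\ref{lin}), the intersection number is $p\tau$, with $\tau$ as in Proposition \ref{axis}. The geodesic constructed there satisfies $\distor_\ga(A\ast\ga,B\ast\ga)=\tau$, and it can be chosen combinatorial if $\tau\in\Z$. If $C+D=V$, then $\dim E_0=p$, so $E=E_0$.

Conversely, a combinatorial geodesic comes from lattice norms. Then $\|\phi_A\|$ and $\|\phi_B\|$ lie in $|K^\times|$, so $t_A$ and $t_B$ are integers by Lemma \ref{foot}. If the formula holds for this geodesic, then $p$ divides the intersection number.\hfill$\Box$

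\section{Archimedean intersections}
Now let $K=\C$ and $dd^c=\frac i{2\pi}\partial\ov\partial$. Let $Y$ and $Z$ be cycles of degree zero and of dimensions $p-1$ and $q-1$ with disjoint supports. Since $Z$ is homologically trivial, it has a Green form $\eta_Z$, smooth outside its support, with
\[dd^c\eta_Z+\delta_Z=0.\]
The local intersection number is $\langle Y,Z\rangle=\int_Y\eta_Z$ (see \cite[1.3.5 and 4.3.8]{gs}). For $Z=\PP(C)-\PP(D)$ we can take the difference of the two Levine forms, and we recover the definition in \cite[\S5]{we2}.

The two theorems of the previous section have the following counterparts. The feet are now the feet of perpendiculars.

\begin{thm}\label{mainA}
Let $Y_1,Y_2,Z_1,Z_2$ satisfy $(\ast)$. Define $\delta_\Gamma$ as in Theorem \ref{mainNA}, using an adapted geodesic in the symmetric space. Then $\delta_\Gamma$ is independent of the choices, and
\[\langle Y_1-Y_2,Z_1-Z_2\rangle=\frac1{de\sqrt{n-1}}\sum_\Gamma m_\Gamma\,\delta_\Gamma.\]
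\end{thm}

\begin{thm}\label{linA}
Let $(A,B,C,D)$ be any admissible quadruple with $p\le q$, and let $E_0$ be any complement of $C\cap D$ in $D$. There is a geodesic $\ga$ from $C$ to a complement $E\supset E_0$ of $C$ such that
\[\langle\PP(A)-\PP(B),\PP(C)-\PP(D)\rangle=\frac{\sqrt p}{\sqrt q}\,\distor_\ga(A\ast\ga,B\ast\ga).\]
If $C+D=V$, then $E=E_0$.
\end{thm}

Again we begin by locating the cases which were known. For $p\ge2$ they form a nowhere dense set of quadruples.

\begin{cor}\label{corA}
An admissible quadruple satisfies (W1)--(W3) iff $C+D=V$, $(A+B)\cap C\cap D=0$, the operator $T$ is diagonalizable, and all $\delta_\Gamma$ with $m_\Gamma>0$ are equal.
\end{cor}
{\bf Proof of Corollary \ref{corA}: }We argue as for Corollary \ref{corNA}. Here (W3) says that $T$ is a scalar multiple of an isometry of some hermitian metric. This means that $T$ is diagonalizable and that its eigenvalues have the same absolute value.\hfill$\Box$

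\begin{prop}\label{resA}
If $Y$ and $Z$ have degree zero and disjoint supports, then $\langle Y,Z\rangle=-\log|\cro(Y,Z)|^2$.
\end{prop}
{\bf Proof: }Write $Y=\sum a_iY_i$ and $Z=\sum b_jZ_j$ with integral components of degrees $d_i$ and $e_j$. We move $Y$ by endomorphisms of $V$. Let $\Omega\subset\PP(\End V)$ be the open set of all $g$ whose kernel misses the support of $Y$. Its complement has codimension at least $n-(p-1)\ge2$. So a general line through any given point of $\Omega$ lies entirely in $\Omega$.

Let $\tilde Y_i\to Y_i$ be a resolution of singularities. The map
\[\Phi_i:\Omega\times\tilde Y_i\to\PP(V),\qquad(g,y)\mapsto gy\]
is a submersion, and the projection $\pr$ to $\Omega$ is smooth and proper. Hence we can form the distribution $h_i=\pr_\ast\Phi_i^\ast\eta_Z$ on $\Omega$. On the open set where $gY_i$ misses the support of $Z$, it is the smooth function $g\mapsto\int_{\tilde Y_i}g^\ast\eta_Z$. It satisfies
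\[dd^ch_i+\sum_jb_j\,\delta_{H_{ij}}=0,\qquad\mbox{where }H_{ij}=\pr_\ast\Phi_i^\ast[Z_j].\]

Put $Q_{ij}(g)=F_{Y_i\#Z_j}\big((y,z)\mapsto z-gy\big)$. By Lemma \ref{tri}, this is a homogeneous polynomial of degree $pd_ie_j$. It is non-zero, as $Q_{ij}(1)=\Res(Y_i,Z_j)$. We claim that $H_{ij}=\Div Q_{ij}$ on $\Omega$.

The variety $\Phi_i\inv(Z_j)$ is irreducible. In fact it is open in the projective bundle over $\tilde Y_i\times Z_j$ whose fibre at $(y,z)$ consists of the $g$ mapping the line $y$ into the line $z$. Its image in $\Omega$ is the zero set of $Q_{ij}$. So both divisors are multiples of the same prime divisor, and it suffices to compare their degrees on a line $\ell\subset\Omega$. Let $\xi_1$ and $\xi_2$ be the hyperplane classes on the factors of $\ell\times\tilde Y_i$. The hyperplane class of $\PP(V)$ pulls back to $\xi_1+\xi_2$, and $Z_j$ has codimension $p$. Thus
\[\deg(H_{ij}\cdot\ell)=e_j\int_{\ell\times\tilde Y_i}(\xi_1+\xi_2)^p=pd_ie_j,\]
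which proves the claim.

Put $h=\sum a_ih_i$ and $Q=\prod Q_{ij}^{a_ib_j}$. The latter has degree zero, so it is a rational function on $\Omega$. By the Poincar\'e-Lelong formula, $h+\log|Q|^2$ is pluriharmonic on $\Omega$. It is constant on every complete line in $\Omega$, and therefore constant. Its value at $g=1$ is $\langle Y,Z\rangle+\log|\cro(Y,Z)|^2$.

To compute the constant, choose a decomposition $V=A\oplus C$ with $\dim A=p$, such that $\PP(C)$ misses the support of $Y$ and $\PP(A)$ misses the support of $Z$. Let $g_0\in\Omega$ be the projection onto $A$ along $C$. It maps $\tilde Y_i$ onto $\PP(A)$ with degree $d_i$. Hence
\[h(g_0)=\Big(\sum_ia_id_i\Big)\int_{\PP(A)}\eta_Z=0.\]
As a map to $A\oplus C$, the map $(y,z)\mapsto z-g_0y$ is block triangular. By Lemma \ref{tri} and (\ref{semi}), we get $Q_{ij}(g_0)=\alpha_i^{e_j}\beta_j^{d_i}c^{d_ie_j}$ with non-zero constants $\alpha_i$, $\beta_j$ and $c$. Since $\sum a_id_i=\sum b_je_j=0$, this gives $Q(g_0)=1$. So the constant is zero.\hfill$\Box$

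\medskip\noindent
{\bf Proof of Theorem \ref{mainA}: }An adapted geodesic runs from a hyperplane to a point. By Lemma \ref{manin} and (\ref{dist}), we therefore have $\delta_\Gamma=\sqrt{n-1}\,v(\la_\Gamma)$. This also holds if $z_1=z_2$, since both sides then vanish. Propositions \ref{prod} and \ref{resA} give
\[\sum_\Gamma m_\Gamma\delta_\Gamma=de\sqrt{n-1}\;v(\cro(Y_1-Y_2,Z_1-Z_2))=de\sqrt{n-1}\,\langle Y_1-Y_2,Z_1-Z_2\rangle.\]
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{linA}: }By Proposition \ref{resA} and (\ref{lin}), the intersection number is $p\tau$, with $\tau$ as in Proposition \ref{axis}. On the geodesic constructed there, (\ref{dist}) gives $\distor_\ga(A\ast\ga,B\ast\ga)=\sqrt{pq}\,\tau$. The ratio of the two coefficients is $\sqrt p/\sqrt q$. If $C+D=V$, then $E=E_0$ for reasons of dimension.\hfill$\Box$

\end{document}
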